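# Sliding monomials: a short proof of the Gonçalves–Jara theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Jara proved that the stationary density fluctuations of weakly asymmetric speed-change exclusion processes are tight, and that every limit point is an energy solution of the stochastic Burgers equation. The hard step is their second-order Boltzmann–Gibbs principle. We prove this principle for every local function, with the original error bound, from two elementary estimates on monomials. The proof uses no spectral gap, equivalence of ensembles, multiscale iteration or $H_{-1}$ norm. We then give a complete proof of the limit theorem at every density.

## 1. Statements and background

### 1.1 The model

Let $\Omega=\{0,1\}^{\mathbb Z}$, let $(\tau_x\eta)_y=\eta_{x+y}$, and write $\tau_xf=f\circ\tau_x$. Let $r$ be a strictly positive local function that does not depend on $\eta_0,\eta_1$. Put $r_y=\tau_yr$ and $r_*=\min r$. Assume the gradient condition: for some local $\omega$,
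$$r\cdot(\eta_1-\eta_0)=\tau_1\omega-\omega. \tag{1}$$
Fix $a\in\mathbb R$, put $\alpha=a/\sqrt n$, and consider those $n\in\mathbb N$ with $\alpha\ge-1$. Set
$$p_y=\eta_y(1-\eta_{y+1}),\qquad q_y=\eta_{y+1}(1-\eta_y),\qquad c_y=r_y\big(p_y+(1+\alpha)q_y\big),$$
$$LF(\eta)=\sum_y c_y(\eta)\big(F(\eta^{y,y+1})-F(\eta)\big),$$
where $\eta^{y,y+1}$ is $\eta$ with the values at $y$ and $y+1$ exchanged.

Let $\nu_\sigma$ be the Bernoulli product measure of density $\sigma$, and put $\varphi_f(\sigma)=\int f\,d\nu_\sigma$. Fix $\rho\in(0,1)$ and $T>0$. Let $\eta(t)$ be the process with generator $n^2L$ started from $\nu=\nu_\rho$. This is the model of [GJ]. Write
$$\xi_x=\eta_x-\rho,\qquad \chi=\rho(1-\rho),\qquad D=\varphi_r(\rho),$$
$$H(\sigma)=a\sigma(1-\sigma)\varphi_r(\sigma),\qquad b=H'(\rho),\qquad \lambda=\tfrac12H''(\rho).$$
The fluctuation field acts on Schwartz functions $u\in\mathcal S$ by
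$$Y^n_t(u)=\frac1{\sqrt n}\sum_x\xi_x(t)\,u\Big(\frac xn+b\sqrt n\,t\Big).$$

### 1.2 The theorems

Put $\mathcal E(u)=\int (u')^2$ and $i_\varepsilon(z)=\varepsilon^{-1}\mathbf 1_{(z,z+\varepsilon]}$. A continuous $\mathcal S'$-valued process $Y$ is a *stationary energy solution* of
$$dY=D\,\partial_z^2Y\,dt+\lambda\,\partial_z(Y^2)\,dt+\sqrt{2\chi D}\;\partial_z\,d\mathcal W \tag{2}$$
if it has the following four properties.

**(S)** Each $Y_t$ is a white noise of variance $\chi$.

Under (S), $Y_t$ extends to $L^2(\mathbb R)$ by isometry. Taking a jointly measurable version, define
$$\mathcal A^\varepsilon_{s,t}(u)=\int_s^t\!\!\int_{\mathbb R}Y_\theta(i_\varepsilon(z))^2\,u'(z)\,dz\,d\theta .$$

**(EC)** There is $\kappa$ such that, for all $u\in\mathcal S$, $0\le s<t\le T$ and $0<\delta<\varepsilon<1$,
$$\mathbb E\Big(\int_s^tY_\theta(u'')\,d\theta\Big)^2\le\kappa(t-s)\mathcal E(u),\qquad
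\mathbb E\big(\mathcal A^\varepsilon_{s,t}(u)-\mathcal A^\delta_{s,t}(u)\big)^2\le\kappa\varepsilon(t-s)\mathcal E(u).$$

**(NL)** There is a continuous $\mathcal S'$-valued process $\mathcal A$ such that $\mathcal A^\varepsilon_{0,t}(u)\to\mathcal A_t(u)$ in $L^2$ as $\varepsilon\to0$, for all $t$ and $u$.

**(M)** For every $u\in\mathcal S$,
$$M_t(u)=Y_t(u)-Y_0(u)-D\int_0^tY_s(u'')\,ds+\lambda\mathcal A_t(u)$$
is a continuous martingale with quadratic variation $2\chi D\,t\,\mathcal E(u)$.

**Theorem 1** (the main theorem of [GJ]). *The sequence $Y^n$ is tight in the Skorokhod space $\mathcal D([0,T];\mathcal S')$. Every limit point is a stationary energy solution of (2).*

*Signs.* In the generator of [GJ], as here, the extra rate is on jumps to the left. The signs printed there in front of the frame velocity and of $\lambda\mathcal A$ are those for an extra rate on jumps to the right. We use the signs that match the generator, so that $\partial_z$ in (2) is the usual distributional derivative.

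For a mean-zero local $f$ and $v\in L^2([0,t]\times\mathbb Z)$, put
$$\Gamma_t(f,v)=\int_0^t\sum_xv_s(x)\,\tau_xf(\eta(s))\,ds,\qquad \|v_s\|^2=\sum_xv_s(x)^2,$$
where the first sum converges in $L^2(\nu)$. Also put
$$Q_\ell=\Big(\frac1\ell\sum_{i=1}^\ell\xi_i\Big)^2-\frac\chi\ell .$$

**Theorem 2** (the second-order Boltzmann–Gibbs principle of [GJ]). *Let $f$ be local with $\varphi_f(\rho)=\varphi_f'(\rho)=0$. There is $K=K(f,\rho,r_*)$ such that, for all $n,\ell,t$ and $v$,*
$$\mathbb E\,\Gamma_t\big(f-\tfrac12\varphi_f''(\rho)Q_\ell,\;v\big)^2\le K\Big(\frac\ell{n^2}+\frac t{\ell^2}\Big)\int_0^t\|v_s\|^2ds .$$

### 1.3 Earlier proofs

The proof of Theorem 2 in [GJ] combines four ingredients: the Kipnis–Varadhan inequality, a sharp spectral gap, a second-order equivalence of ensembles, and a dyadic multiscale iteration. Gonçalves, Jara and Sethuraman [GJSe] extended that scheme to other models.

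The simplest earlier proof I know for exclusion processes is that of Gonçalves, Jara and Simon [GJSi], following Franco, Gonçalves and Simon [FGS]. By working with polynomials, it removes the spectral gap and the equivalence of ensembles. It keeps the $H_{-1}$ estimates and the multiscale iteration, and needs a further argument in higher degree. Multiscale iteration is still used in recent work such as [GRS] and [Inc].

For certain interacting diffusions, Jara and Moreno Flores [JM2] treat the quadratic term without iteration; see also [JM1]. They use the Kipnis–Varadhan inequality, a one-block estimate, a second estimate for a product of overlapping block averages, and further estimates for cubic terms.

### 1.4 What is new

The theorems are those of [GJ]. The contribution is a simpler proof.

1. The dynamics is used only to compare two *single monomials* that differ in the position of one point. Averages are taken afterwards, by the triangle inequality. No block-doubling step or estimate for overlapping blocks is needed.
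2. Every monomial of degree at least three is handled by the same two moves: slide its two extreme points outwards. There is no induction on the degree or on the scale.
3. The one dynamical estimate follows from an exact identity for the particle currents. No resolvent equation or variational formula is needed.

The deduction of Theorem 1 treats all densities at once, whereas [GJ] writes out the case $H'(\rho)=0$, $H''(\rho)\ne0$. It also constructs $\mathcal A$ directly, without a separate existence theorem.

Several ideas are borrowed. Telescoping, regrouping by bonds and using orthogonality is the mechanism of the one-block estimate in [JM2], which builds on [GJSi]. Adding a forward and a backward martingale is due to Lyons and Zheng [LZ], and was used for the Burgers equation in [GuJ]. Orthogonal expansions give a short proof in a Gaussian setting in [GP1]. The outline of Section 4 and the choice $\ell\approx n\sqrt t$ come from [GJ]. Uniqueness of energy solutions [GP2] is a separate matter and is not used.

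### 1.5 Quoted results

Besides textbook facts on martingales and weak convergence, we use the following.

- **Construction** [Lig, §I.3]. Bounded finite-range exchange rates define a Feller process, and local functions are a core for its generator.
- **Kolmogorov's criterion.** Continuous processes with $X^n_0=0$ and $\mathbb E(X^n_t-X^n_s)^2\le C|t-s|^{3/2}$ are tight in $C[0,T]$.
- **Martingale central limit theorem** [EK, Theorem 7.1.4]. Let $M^n$ be square-integrable martingales started at $0$, with jumps bounded by constants tending to $0$. Suppose $\langle M^n\rangle$ is continuous and $\langle M^n\rangle_t\to\gamma t$ in probability for each $t$. Then $M^n$ converges in law to a Brownian motion of variance $\gamma$.
- **Mitoma's criterion** [Mit]. A sequence of càdlàg, respectively continuous, $\mathcal S'$-valued processes is tight if its evaluation at each $u\in\mathcal S$ is tight. It then has subsequences converging in law.

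## 2. Preliminaries

**Monomials.** For finite $A\subset\mathbb Z$, let $\xi_A=\prod_{x\in A}\xi_x$. These functions are orthogonal in $L^2(\nu)$ and have norm at most $1$. Every local function has a unique finite expansion $f=\sum_Af_A\xi_A$, and
$$\varphi_f(\sigma)=\sum_Af_A(\sigma-\rho)^{|A|}. \tag{3}$$
We also use the identity $\xi_x^2-\chi=(1-2\rho)\xi_x$.

The degree-one part of (1) reads $D(\xi_1-\xi_0)=\sum_x\omega_{\{x\}}(\xi_{x+1}-\xi_x)$. Applying the linear functional $\xi_x\mapsto x$ gives
$$D=\sum_x\omega_{\{x\}}=\varphi_\omega'(\rho). \tag{4}$$

**Time reversal.** Let $L^*$ be the generator with rates
$$c_y^*(\eta)=c_y(\eta^{y,y+1})=r_y\big((1+\alpha)p_y+q_y\big).$$
Since $p_y-q_y=\eta_y-\eta_{y+1}$, condition (1) gives $c_y^*-c_y=\alpha(\tau_y\omega-\tau_{y+1}\omega)$. Exchanges preserve $\nu$. Hence, for local $F,G$ and large $N$,
$$\int(G\,LF-F\,L^*G)\,d\nu=\sum_{y=-N}^{N-1}\int FG\,(c_y^*-c_y)\,d\nu=\alpha\int FG\,(\tau_{-N}\omega-\tau_N\omega)\,d\nu=0,$$
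where the last step uses independence. Local functions are a core, so the two semigroups are adjoint with respect to $\nu$. Thus $\eta(\cdot)$ is stationary, and its time reversal is the stationary process with generator $n^2L^*$.

**Currents.** Let $J_y(t)$ be the number of jumps from $y$ to $y+1$ up to time $t$, minus the number from $y+1$ to $y$. Put
$$w_y=r_y\big(p_y-(1+\alpha)q_y\big).$$
Then $J_y(t)-n^2\int_0^tw_y(\eta(s))\,ds$ is a martingale with predictable quadratic variation $n^2\int_0^tc_y(\eta(s))\,ds$. These martingales are orthogonal for distinct $y$, because they have no common jumps.

## 3. Proof of Theorem 2

Fix $n$ and $t>0$. On mean-zero local functions, define the seminorm
$$[f]=\sup\Big\{\big(\mathbb E\,\Gamma_t(f,v)^2\big)^{1/2}:\ \int_0^t\|v_s\|^2ds\le1\Big\}.$$

### 3.1 Two estimates

**Lemma 3 (distinct shapes).** *If $A_1,\dots,A_m$ are nonempty finite sets and no two are translates of each other, then*
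$$\Big[\sum_k\beta_k\xi_{A_k}\Big]\le\sqrt t\,\Big(\sum_k\beta_k^2\Big)^{1/2}.$$

*Proof.* The sets $A_k+x$ are all distinct. By orthogonality,
$$\int\Big(\sum_{x,k}v_s(x)\beta_k\,\xi_{A_k+x}\Big)^2d\nu\le\|v_s\|^2\sum_k\beta_k^2 .$$
Now use the Cauchy–Schwarz inequality in time and stationarity. ∎

In particular, every mean-zero local $f$ satisfies
$$[f]\le\sqrt t\,\sum_A|f_A|. \tag{5}$$
So $\Gamma_t(f,v)$ depends continuously on $v$ in $L^2$. In the definition of $[f]$ we may therefore take $v$ continuous in time and supported on finitely many sites.

**Lemma 4 (sliding a point).** *Let $i<j$, and let $B$ be a finite set disjoint from $\{i,\dots,j\}$. Suppose that $B\neq\emptyset$ or $j=i+1$. Then*
$$\big[(\xi_i-\xi_j)\,\xi_B\big]\le\frac1n\sqrt{\frac{j-i}{r_*}} .$$

*Proof.* Write $\Gamma=\Gamma_t((\xi_i-\xi_j)\xi_B,v)$, with $v$ as just described. Telescope $\xi_i-\xi_j=\sum_{k=i}^{j-1}(\xi_k-\xi_{k+1})$ and collect the terms belonging to each bond:
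$$\Gamma=\int_0^t\sum_y(\eta_y-\eta_{y+1})\,G_y\,ds,\qquad G_y=\sum_{k=i}^{j-1}v_s(y-k)\,\xi_{B+y-k}.$$
Here and below, integrands are evaluated at $(s,\eta(s))$. Since $k,k+1\notin B$, the function $G_y$ does not depend on $\eta_y,\eta_{y+1}$. The monomials in $G_y$ are distinct, so
$$V:=\int_0^t\sum_y\mathbb E\,G_y^2\,ds\le(j-i)\int_0^t\|v_s\|^2ds. \tag{6}$$

Consider the weighted current
$$U=\sum_y\int_0^t\frac{G_y}{r_y}\,dJ_y(s).$$
The weight $G_y/r_y$ has the same value just before and just after a jump across $\{y,y+1\}$. Hence
$$N=U-n^2\int_0^t\sum_yG_y\big(p_y-(1+\alpha)q_y\big)\,ds$$
is the terminal value of a martingale, and
$$\mathbb EN^2=n^2\int_0^t\sum_y\mathbb E\frac{G_y^2c_y}{r_y^2}\,ds\le\frac{(2+\alpha)\chi n^2}{r_*}\,V.$$
The inequality follows by integrating out $\eta_y$ and $\eta_{y+1}$.

Make the same construction for the process reversed on $[0,t]$, with $v_{t-s}$ in place of $v_s$. Every jump changes direction and keeps its weight, so $U$ becomes $-U$. The rates become $c^*_y$. Therefore
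$$N^*=-U-n^2\int_0^t\sum_yG_y\big((1+\alpha)p_y-q_y\big)\,ds$$
satisfies the same second-moment bound. Adding the two formulas gives
$$N+N^*=-(2+\alpha)\,n^2\,\Gamma .$$
Since $4\chi\le1\le2+\alpha$,
$$\mathbb E\,\Gamma^2\le\frac{4\chi V}{(2+\alpha)r_*n^2}\le\frac V{r_*n^2}.$$
Together with (6), this proves the lemma. ∎

### 3.2 The replacement

Let $f$ be as in Theorem 2. By (3),
$$f_\emptyset=0,\qquad \sum_{|A|=1}f_A=0,\qquad \sum_{|A|=2}f_A=\tfrac12\varphi_f''(\rho).$$
Therefore
$$f-\tfrac12\varphi_f''(\rho)Q_\ell=\sum_{|A|=1}f_A(\xi_A-\xi_0)+\sum_{|A|=2}f_A(\xi_A-Q_\ell)+\sum_{|A|\ge3}f_A\,\xi_A .$$
The sums are finite. It suffices to bound the seminorm of the function multiplying each $f_A$ by $C(\sqrt\ell/n+\sqrt t/\ell)$, where $C=C(A,r_*)$.

**Degree one.** Applying Lemma 4 $|x|$ times with $B=\emptyset$ gives $[\xi_x-\xi_0]\le C/n$.

**Degree two.** Any two pairs are joined by two slides. Indeed, label them $i<j$ and $i'<j'$ so that $j\le j'$. Then
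$$\xi_i\xi_j-\xi_{i'}\xi_{j'}=(\xi_j-\xi_{j'})\,\xi_i+(\xi_i-\xi_{i'})\,\xi_{j'},$$
and Lemma 4 applies to each nonzero term. Thus $[\xi_A-\xi_i\xi_j]\le C\sqrt\ell/n$ for all distinct $i,j\in\{1,\dots,\ell\}$. With indices in this range,
$$\xi_A-Q_\ell=\frac1{\ell^2}\sum_{i\ne j}(\xi_A-\xi_i\xi_j)+\frac1{\ell^2}\sum_{i}\big(\xi_A-(1-2\rho)\xi_i\big).$$
The first part has seminorm at most $C\sqrt\ell/n$. By (5), the second has seminorm at most $2\sqrt t/\ell$.

**Degree at least three.** For $1\le i,j\le\ell$, form $A_{ij}$ from $A$ by moving its leftmost point $i$ steps left and its rightmost point $j$ steps right. Two applications of Lemma 4 give
$$[\xi_A-\xi_{A_{ij}}]\le C\sqrt\ell/n.$$
Since $|A|\ge3$, the first gap of $A_{ij}$ determines $i$ and its last gap determines $j$. So no two of these $\ell^2$ sets are translates. By Lemma 3,
$$[\xi_A]\le\frac1{\ell^2}\sum_{i,j}[\xi_A-\xi_{A_{ij}}]+\Big[\frac1{\ell^2}\sum_{i,j}\xi_{A_{ij}}\Big]\le\frac{C\sqrt\ell}n+\frac{\sqrt t}\ell .$$
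This proves Theorem 2. ∎

**Corollary 5.** *For $f$ as in Theorem 2, $[f]^2\le C\sqrt t/n$. If also $\varphi_f''(\rho)=0$, then $[f]^2\le C(1+t)n^{-4/3}$. Here $C=C(f,\rho,r_*)$.*

*Proof.* Write
$$Q_\ell=\frac1{\ell^2}\sum_{i=1}^\ell\Big((1-2\rho)\xi_i+2\sum_{j=i+1}^\ell\xi_i\xi_j\Big).$$
Applying Lemma 3 for each $i$ gives $[Q_\ell]\le2\sqrt{t/\ell}$. By Theorem 2, $[f]^2\le C(\ell/n^2+t/\ell)$ for every $\ell$. If $n\sqrt t\ge1$, take $\ell=\lceil n\sqrt t\rceil$. Otherwise (5) gives $[f]^2\le Ct\le C\sqrt t/n$.

For the second claim, take $\ell=\lceil n^{2/3}\rceil$ in Theorem 2. ∎

By stationarity, all these bounds also hold for increments $\Gamma_t-\Gamma_s$, with $t-s$ in place of $t$ and $\int_s^t$ in place of $\int_0^t$.

## 4. Proof of Theorem 1

Fix $u\in\mathcal S$. Constants $C$ may now depend on $u$, $T$ and the model, but not on $n$, $s$ or $t$. Write $u_s(x)=u(x/n+b\sqrt n\,s)$, and define $u'_s,u''_s$ likewise. Put
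$$\nabla u_s(x)=n\big(u_s(x+1)-u_s(x)\big),\qquad \Delta u_s(x)=n\big(\nabla u_s(x)-\nabla u_s(x-1)\big).$$
The Cauchy–Schwarz inequality and Taylor's formula give, uniformly in $s$,
$$\begin{gathered}\|\nabla u_s\|^2\le n\,\mathcal E(u),\qquad \|u''_s\|^2+\|\Delta u_s\|^2\le Cn,\\ \|\nabla u_s-u_s'\|^2+\|\Delta u_s-u_s''\|^2\le C/n.\end{gathered} \tag{7}$$

### Step 1. Decomposition

Since $d\eta_x=dJ_{x-1}-dJ_x$, summation by parts gives
$$Y^n_t(u)-Y^n_0(u)=M^n_t+\sqrt n\int_0^t\sum_x\nabla u_s(x)\,w_x\,ds+b\,\Gamma_t(\xi_0,u'),$$
where
$$M^n_t=n^{-3/2}\sum_x\int_0^t\nabla u_s(x)\,\big(dJ_x-n^2w_x\,ds\big)$$
is a martingale. The sums converge in $L^2$, because the rates are bounded and $u$ decays rapidly.

By (1), $w_x=\tau_x\omega-\tau_{x+1}\omega-n^{-1/2}\tau_xh$, where $h=a\,r\,q_0$ and $\varphi_h=H$. Set
$$f=\omega-\varphi_\omega(\rho)-D\xi_0,\qquad g=h-H(\rho)-b\,\xi_0-\lambda\,\xi_0\xi_1 .$$
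By (4) and the definitions of $b$ and $\lambda$, both functions satisfy the hypothesis of Theorem 2, and $\varphi_g''(\rho)=0$. Sum by parts again, using $\sum_x\nabla u_s(x)=\sum_x\Delta u_s(x)=0$. We obtain
$$Y^n_t(u)=Y^n_0(u)+D\,I^n_t-\lambda\,\mathcal A^n_t(u)+M^n_t+R^n_t, \tag{8}$$
where
$$I^n_t=\int_0^tY^n_s(u'')\,ds=n^{-1/2}\Gamma_t(\xi_0,u''),\qquad \mathcal A^n_t(u)=\Gamma_t(\xi_0\xi_1,\nabla u),$$
$$R^n_t=n^{-1/2}\Gamma_t(f,\Delta u)-\Gamma_t(g,\nabla u)+\Gamma_t\big(\xi_0,\ Dn^{-1/2}(\Delta u-u'')+b(u'-\nabla u)\big).$$

### Step 2. Tightness

Apply (5) to $\xi_0$, and Corollary 5 to $\xi_0\xi_1$, $f$ and $g$. With (7), this gives
$$\mathbb E(X_t-X_s)^2\le C|t-s|^{3/2}\quad\text{for }X=I^n,\ \mathcal A^n(u),\ R^n, \tag{9}$$
and also $\mathbb E(R^n_t)^2\le Cn^{-1/3}$. By Kolmogorov's criterion, the three sequences are tight in $C[0,T]$. It follows that $R^n\to0$ uniformly in probability.

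The jumps of $M^n$ are at most $n^{-3/2}\|u'\|_\infty$, and
$$\langle M^n\rangle_t=\frac1n\int_0^t\sum_xc_x(\eta(s))\,\big(\nabla u_s(x)\big)^2\,ds .$$
Since $\int c_x\,d\nu=(2+\alpha)\chi D$, the mean of $\langle M^n\rangle_t$ tends to $2\chi D\,t\,\mathcal E(u)$. Its variance is $O(1/n)$, by (5) applied to $c_0-\int c_0\,d\nu$. Hence $M^n_t$ is bounded in $L^2$, and $M^n$ converges in law to a Brownian motion of variance $2\chi D\,\mathcal E(u)$.

For fixed $t$, $Y^n_t(u)$ is a sum of independent centred variables of size $O(n^{-1/2})$. By the central limit theorem, it converges to a centred Gaussian of variance $\chi\int u^2$.

So every term on the right of (8) is tight with continuous limit points, and the same holds for $Y^n(u)$. By Mitoma's criterion, $Y^n$ is tight in $\mathcal D([0,T];\mathcal S')$ and $\mathcal A^n$ is tight in $C([0,T];\mathcal S')$.

Let $Y$ be any limit point, and pass to a subsequence along which $(Y^n,\mathcal A^n)\Rightarrow(Y,\mathcal A)$. Testing against a countable dense subset of $\mathcal S$ shows that $Y$ has no jumps. In particular, finite-dimensional distributions converge, and **(S)** holds.

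The process $Y$ is also strictly stationary in time. Indeed, $\eta$ is stationary in space and time. So a time shift of $Y^n$ has the same law as $Y^n$ with its test functions translated by less than $1/n$, and this translation disappears in the limit.

### Step 3. The first energy estimate

By (5) and (7), $I^n_t$ differs by $O(1/n)$ in $L^2$ from
$$n^{-1/2}\Gamma_t(\xi_0,\Delta u)=n^{1/2}\,\Gamma_t(\xi_0-\xi_1,\nabla u).$$
Lemma 4 with $B=\emptyset$, (7) and Fatou's lemma give
$$\mathbb E\Big(\int_s^tY_\theta(u'')\,d\theta\Big)^2\le\frac{t-s}{r_*}\,\mathcal E(u).$$

### Step 4. The nonlinear term

Let $K$ be the constant of Theorem 2 for the function $\xi_0\xi_1$. We claim that, for $\varepsilon>0$ and $s<t$,
$$\mathbb E\big(\mathcal A_t(u)-\mathcal A_s(u)-\mathcal A^\varepsilon_{s,t}(u)\big)^2\le K\varepsilon(t-s)\,\mathcal E(u). \tag{10}$$
Taking $s=0$ in (10) gives **(NL)**. The triangle inequality and Step 3 then give **(EC)**, with $\kappa=\max(4K,1/r_*)$.

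To prove (10), put $\ell=\lceil\varepsilon n\rceil$. For $\zeta=(\theta,z)\in[s,t]\times\mathbb R$, define
$$Z_n(\zeta)=Y^n_\theta(i_{\ell/n}(z)),\qquad Z(\zeta)=Y_\theta(i_\varepsilon(z)),\qquad \mu(d\zeta)=u'(z)\,d\theta\,dz .$$
Thus $\mu$ is a finite signed measure. Also put $X_n=\mathcal A^n_t(u)-\mathcal A^n_s(u)$ and $X=\mathcal A_t(u)-\mathcal A_s(u)$.

On the interval of $z$ where $z-b\sqrt n\,\theta\in[\frac xn,\frac{x+1}n)$, we have exactly
$$Z_n(\zeta)^2=n\,\tau_xQ_\ell(\eta(\theta))+n\chi/\ell.$$
The integral of $nu'$ over this interval is $\nabla u_\theta(x)$, and $\int_{\mathbb R}u'=0$. Hence
$$\int Z_n^2\,d\mu=\Gamma_t(Q_\ell,\nabla u)-\Gamma_s(Q_\ell,\nabla u).$$
By Theorem 2 and (7),
$$\mathbb E\Big(X_n-\int Z_n^2\,d\mu\Big)^2\le K\Big(\frac\ell n+\frac{Tn}{\ell^2}\Big)(t-s)\,\mathcal E(u). \tag{11}$$
The right side tends to the right side of (10). The left side equals
$$\mathbb EX_n^2-2\int\mathbb E\big(X_nZ_n(\zeta)^2\big)\,\mu(d\zeta)+\iint\mathbb E\big(Z_n(\zeta)^2Z_n(\zeta')^2\big)\,\mu(d\zeta)\,\mu(d\zeta'). \tag{12}$$

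For $\psi\in\mathcal S$, Riemann sums and (S) give
$$\lim_n\mathbb E\big(Z_n(\zeta)-Y^n_\theta(\psi)\big)^2=\chi\,\|i_\varepsilon(z)-\psi\|_{L^2(\mathbb R)}^2=\mathbb E\big(Z(\zeta)-Y_\theta(\psi)\big)^2 .$$
This can be made arbitrarily small. Therefore, for fixed $\zeta$ and $\zeta'$,
$$(X_n,Z_n(\zeta),Z_n(\zeta'))\Rightarrow(X,Z(\zeta),Z(\zeta')).$$

By (9), $X_n$ is bounded in $L^2$. The variable $Z_n(\zeta)$ has the law of $\sqrt{n/\ell}\cdot\ell^{-1/2}\sum_{i=1}^\ell\xi_i$. So, for fixed $\varepsilon$, each of its moments is bounded uniformly in $n$ and $\zeta$. By Hölder's inequality, both products in (12) are bounded in $L^{3/2}$, uniformly in $n,\zeta,\zeta'$. Their expectations therefore converge, and by dominated convergence so do the two integrals.

Finally, $\mathbb EX^2\le\liminf\mathbb EX_n^2$. Thus $\mathbb E(X-\int Z^2d\mu)^2$ is at most the lower limit of (12). Since $\int Z^2d\mu=\mathcal A^\varepsilon_{s,t}(u)$, (11) proves (10).

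### Step 5. The martingale property

By (8), $M^n$ converges jointly with $Y^n$ to the process $M(u)$ defined in (M). By Step 2, $M(u)$ has the law of a Brownian motion of variance $2\chi D\,\mathcal E(u)$. It is therefore continuous and has the required quadratic variation. By (NL), it is adapted to the completed natural filtration of $Y$.

Let $s_1,\dots,s_k\le s<t$, let $\psi_1,\dots,\psi_k\in\mathcal S$, and let $\Phi$ be bounded and continuous. Then
$$\mathbb E\Big((M^n_t-M^n_s)\,\Phi\big(Y^n_{s_1}(\psi_1),\dots,Y^n_{s_k}(\psi_k)\big)\Big)=0 .$$
Since $M^n_t-M^n_s$ is bounded in $L^2$, this identity passes to the limit. So $M(u)$ is a martingale in that filtration. This proves **(M)** and completes the proof of Theorem 1. ∎
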